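# A maximum principle proof of global regularity for the Einstein–Klein–Gordon system with $U(1)\times\mathbb R$ symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhou proved global regularity for the polarized, cylindrically symmetric Einstein–Klein–Gordon system by showing that energy cannot concentrate and that small energy implies regularity. We give a short proof that needs neither step. A maximum principle along light rays bounds the scalar field by the logarithm of the length of the translational Killing field. This makes the potential terms bounded, and the same principle then gives a $C^1$ bound. The proof applies to all smooth data, with no decay or sign conditions.

## 1. Introduction

Consider the $3+1$ Einstein equations coupled to a scalar field $\phi$ with potential $P(\phi)$. The Klein–Gordon case is $P=\frac12m^2\phi^2$. Take a metric $e^{-2\gamma}g+e^{2\gamma}(dx^3)^2$, with all fields independent of $x^3$, and put
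$$U=(\psi,\phi)=(\sqrt2\,\gamma,\phi),\qquad V(U)=e^{-\sqrt2\psi}P(\phi).$$
The equations reduce to the $2+1$ Einstein–wave–Klein–Gordon system [4, §2]
$$\operatorname{Ric}(g)_{\mu\nu}=\partial_\mu U\cdot\partial_\nu U+2V(U)g_{\mu\nu},\qquad \Box_gU=V'(U),\tag{1}$$
where $V'$ is the gradient of $V$. We seek rotationally symmetric solutions with
$$g=-e^{2\alpha(t,r)}dt^2+e^{2\beta(t,r)}dr^2+r^2d\theta^2,\qquad \alpha(t,0)=\beta(t,0)=0.\tag{2}$$

A *data set* consists of smooth even functions $\beta_0,U_0,U_1$ of $r\in\mathbb R$ that satisfy the Hamiltonian constraint
$$\beta_0'=\tfrac r2\big(|U_1|^2+|U_0'|^2\big)+re^{2\beta_0}V(U_0),\qquad\beta_0(0)=0.\tag{3}$$
They prescribe $\beta$, $U$ and $e^{\beta-\alpha}U_t$ at $t=0$. The remaining initial quantities are determined by the Einstein equations: the second fundamental form is $re^{\beta_0}\,U_1\cdot U_0'\,dr^2$, and $\alpha_r=\beta_0'-2re^{2\beta_0}V(U_0)$.

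**Theorem 1.** *Let $P$ be smooth, and suppose that for some constant $B>0$,*
$$P\ge0,\qquad |P'|\le\sqrt2\,P+B.\tag{4}$$
*Then for every data set, (1) has a smooth solution of the form (2) on all of $\mathbb R_t\times\mathbb R^2$ that attains the data. This solution is the maximal globally hyperbolic development of the data.*

Condition (4) holds for $P=\frac12m^2\phi^2$, and indeed for every nonnegative polynomial.

### Previous results

The vacuum problem was solved by Berger, Chruściel and Moncrief [3], using the theorem of Christodoulou and Tahvildar-Zadeh on radial wave maps [7].

For $P=\frac12m^2\phi^2$, global existence is the main theorem of Chen and Zhou [5, Theorem 1.3], which builds on [4]. They assume asymptotically flat data of energy less than $2\pi$, with
$$\gamma\ge0,\qquad\gamma_t\ge0,\qquad\gamma_r>-1/(2r)\qquad\text{at }t=0.$$
Their proof follows the scheme of Andersson, Gudapati and Szeftel [2]. It shows that the first singularity lies on the axis, that energy does not concentrate there, and that small energy implies regularity. The last step uses the two-dimensional fundamental solution, a Morawetz estimate and a hierarchy of weighted estimates. I know of no other proof of their theorem.

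In related problems, Zhou [12] simplified the small energy step for radial wave maps on Minkowski space. Cicortas [8] proved regularity below the mass threshold for a massless field in $2+1$ dimensions with negative cosmological constant. His argument uses a non-concentration estimate to bound $r\partial_r\phi$ along outgoing rays, and then improves that bound.

### What is new

The main observation is that $\psi\pm\phi$ satisfy one-sided wave inequalities. A maximum principle therefore gives
$$|\phi|\le\psi+C.$$
Consequently $V$ and $V'$ are bounded, before any upper bound for $\psi$ is known.

The entire a priori estimate consists of this maximum principle, integration along light rays, and Gronwall's inequality. It uses no conserved energy, smallness, non-concentration or fundamental solution, and it treats the axis and its exterior together. Theorem 1 contains the theorem of [5], removes its decay and sign assumptions, and allows more general potentials.

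Some ingredients have precedents. Maximum principles for hyperbolic equations in two variables are classical; see Agmon, Nirenberg and Protter [1]. The variable $w+2rDw$ below is the $2+1$ analogue of Christodoulou's $\partial_r(r\phi)$ [6]. Chen and Zhou also use a lower bound for $\gamma$, which they obtain from their sign conditions. No estimate from [4, 5] is used here. Local existence is proved in §6 from textbook facts.

## 2. The equations in conformal coordinates

We first construct the solution in the form
$$g=e^{2\lambda}(-dT^2+dR^2)+r^2d\theta^2,\qquad r=Re^{\sigma},$$
with $\lambda,U,\sigma$ smooth and even in $R\in\mathbb R$. Put $u=T-R$ and $v=T+R$, so that $\partial_u=\frac12(\partial_T-\partial_R)$ and $\partial_v=\frac12(\partial_T+\partial_R)$. The *reflection* $R\mapsto-R$ exchanges $u$ and $v$ and changes the sign of $r$. Define
$$\mathcal Lw=2rw_{uv}+r_uw_v+r_vw_u .$$
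By the standard computation (see [2, §2] or [5, §2.2]), system (1) consists of the evolution equations
$$r_{uv}=\tfrac12re^{2\lambda}V,\qquad \mathcal LU=-\tfrac12re^{2\lambda}V',\qquad \lambda_{uv}=-\tfrac12U_u\cdot U_v+\tfrac14e^{2\lambda}V,\tag{5}$$
and the constraints
$$(e^{-2\lambda}r_u)_u=-e^{-2\lambda}r|U_u|^2,\qquad (e^{-2\lambda}r_v)_v=-e^{-2\lambda}r|U_v|^2.\tag{6}$$

Let $\Box_d=\partial_T^2-\partial_R^2-\frac{d-1}R\partial_R$ be the flat radial wave operator in $d$ space dimensions, and let $Q(f,h)=f_T\cdot h_T-f_R\cdot h_R$. Then (5) is the semilinear system
$$\begin{aligned}
\Box_1\lambda&=e^{2\lambda}V-\tfrac12Q(U,U),\\
\Box_2U&=-e^{2\lambda}V'-Q(\sigma,U),\\
\Box_3\sigma&=2e^{2\lambda}V-Q(\sigma,\sigma).
\end{aligned}\tag{7}$$
At $T=0$ we prescribe
$$(\lambda,\lambda_T)=(\beta_0,\;R\,U_1\cdot U_0'),\qquad(U,U_T)=(U_0,U_1),\qquad\sigma=\sigma_T=0.\tag{8}$$
Thus $r=R$ and $r_v=-r_u=\frac12$ initially. Fix $n\ge1$, and for $0<\tau\le n$ set
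$$\Delta_\tau=\{0\le T<\tau,\ |R|\le2n-T\}.$$

**Proposition 2 (local theory).** *There is a largest $\tau\in(0,n]$ for which (7)–(8) has a smooth even solution on $\Delta_\tau$, and this solution is unique. If $\lambda$, $U$, $\partial U$ and $\partial\sigma$ are bounded on $\Delta_\tau$, then $\tau=n$.*

Here $\partial$ denotes the first derivatives in $T$ and $R$. The proof is in §6. In §§2–4 we work with this solution.

**The constraints hold.** Let $E=r_{vv}-2\lambda_vr_v+r|U_v|^2$. By (5),
$$E_u=U_v\cdot\big(\mathcal LU+\tfrac12re^{2\lambda}V'\big)=0 .$$
At $T=0$, equations (5), (8) and (3) give
$$E=\tfrac12Re^{2\beta_0}V-\tfrac12\big(\beta_0'+RU_1\cdot U_0'\big)+\tfrac R4|U_1+U_0'|^2=0 .$$
So $E=0$ on $\Delta_\tau$. This is the second equation of (6), and the first follows by reflection.

On the axis $R=0$, the difference of the two constraints reads $r_{TR}=\lambda_Tr_R$, that is, $\sigma_T=\lambda_T$. Since $\sigma=\lambda=0$ at the origin,
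$$\sigma=\lambda,\qquad r_v=-r_u=\tfrac12e^\lambda\qquad\text{on the axis.}\tag{9}$$

## 3. A maximum principle

Let $\Omega=\Delta_\tau\cap\{R\ge0\}$. Constants $C$ may depend on $n$, $P$ and the data.

An *ingoing ray* is a segment $v=\text{const}$ in $\Omega$, and an *outgoing ray* is a segment $u=\text{const}$. Both are directed to the future. An ingoing ray starts at $T=0$. An outgoing ray starts at $T=0$ or on the axis, and in both cases $r=R$ and $r_v=-r_u$ at its start.

In $\Omega$ we have $r_{uv}\ge0$ and $(e^{-2\lambda}r_u)_u\le0$. Integrating along ingoing rays gives
$$r_v\ge\tfrac12,\qquad r_u<0,\qquad e^{2\lambda}\le C|r_u|,\qquad r\le2n.\tag{10}$$
Define
$$D=\frac1{r_v}\partial_v,\qquad \kappa=\frac{e^{2\lambda}}{2r_v},\qquad q=\frac{r_{uv}}{r_v}=r\kappa V.$$
Then $Dr=1$, and the second constraint becomes
$$D\kappa=r\kappa|DU|^2.\tag{11}$$
So both $\kappa$ and $r-R$ are nondecreasing along outgoing rays. Moreover $\kappa=e^{2\beta_0}\ge1$ at $T=0$ by (3), and $\kappa=2r_v\ge1$ on the axis by (9). Hence
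$$r\ge R,\qquad e^{2\lambda}=2r_v\kappa\ge1\qquad\text{in }\Omega.\tag{12}$$

Off the axis, put
$$a=q-\frac{r_u}{2r}=\partial_u\log\big(r^{-1/2}r_v\big)>0 .$$
For any smooth $w$, direct differentiation gives the basic identity
$$z_u+a(z-w)=\frac{\mathcal Lw}{r_v},\qquad\text{where }z=w+2rDw.\tag{13}$$

**Lemma 3.** *Let $k>0$, and let $w,z\in C^1(\Omega)$ satisfy*
$$z\le w+krDw\quad\text{in }\Omega,\qquad z_u+a(z-w)\ge0\quad\text{off the axis}.$$
*If $w$ and $z$ are positive at $T=0$, then they are positive in $\Omega$.*

*Proof.* Otherwise, by compactness, there is a point $p$ with least $T$ at which $\min(w,z)=0$, and $T(p)>0$. On the ingoing ray to $p$, before $p$, we have
$$(r^{-1/2}r_vz)_u=r^{-1/2}r_v(z_u+az)\ge r^{-1/2}r_v\,aw>0 .$$
Thus $r_vz\ge c\,r^{1/2}$ on this ray, for some $c>0$.

It follows that $z(p)>0$. Off the axis this is immediate. On the axis, $z(p)=0$ would imply $r_vz=O(r)$ along the ray, because $z$ is $C^1$, and this contradicts the lower bound.

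So $w(p)=0$. Then $rDw\le0$ at $p$, since either $r(p)=0$, or $w>0$ before $p$ on the outgoing ray. The first hypothesis now gives $z(p)\le0$, a contradiction. ∎

**Corollary 4.** *If $w$ is smooth and $\mathcal Lw\ge-C|r_u|$ in $\Omega$, then $w$ and $w+2rDw$ are bounded below in $\Omega$.*

*Proof.* Since $\mathcal Lv=r_u<0$, the function $\tilde w=w-Cv+C'$ satisfies $\mathcal L\tilde w\ge0$. Choose the constant $C'$ so that $\tilde w$ and $\tilde z=\tilde w+2rD\tilde w$ are positive at $T=0$. By (13) and Lemma 3 they are positive in $\Omega$. Finally, $w\ge\tilde w-C'$ and $w+2rDw\ge\tilde z-C'$. ∎

## 4. The a priori estimate

**Proposition 5.** *The functions $\lambda$, $U$, $\partial U$ and $\partial\sigma$ are bounded on $\Delta_\tau$.*

*Proof.* Steps 1–4 take place in $\Omega$.

**Step 1: $U$ and $rDU$.** We apply Corollary 4 three times. First,
$$\mathcal L\psi=\tfrac1{\sqrt2}re^{2\lambda}V\ge0,$$
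so $\psi\ge-C$. Next, by this bound, (4) and (10),
$$\mathcal L(\psi\pm\phi)=\tfrac12re^{2\lambda}e^{-\sqrt2\psi}\big(\sqrt2P\mp P'\big)\ge-C|r_u|,$$
so $|\phi|\le\psi+C$.

Condition (4) gives $|(P+B)'|\le\sqrt2(P+B)$, hence $P(\phi)+B\le Ce^{\sqrt2|\phi|}$. Therefore
$$V+|V'|\le Ce^{-\sqrt2\psi}\big(P(\phi)+B\big)\le Ce^{\sqrt2(|\phi|-\psi)}\le C .$$
Now (5) and (10) give $|\mathcal LU|\le C|r_u|$. Applying Corollary 4 to $\pm\psi$ and $\pm\phi$, we obtain
$$|U|+|rDU|\le C.\tag{14}$$

**Step 2: the metric.** We now have $r_{uv}\le C|r_u|$, that is, $(r_v+Cr)_u\le0$. So $r_v\le C$. Along an outgoing ray, $|r_u|$ is nonincreasing and starts with the value $r_v$. So $|r_u|\le C$. Together with (10) and (12), this shows that
$$r_v,\quad|r_u|,\quad e^{2\lambda},\quad\kappa\quad\text{lie between two positive constants.}\tag{15}$$

For any smooth function $G$, equation (11) gives
$$D\big(r\kappa G(U)\big)=\kappa\Big[\big(1+|rDU|^2\big)G(U)+G'(U)\cdot rDU\Big].\tag{16}$$
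By (14) and (15), $q$, $Dq$ and $D(r\kappa V')$ are therefore bounded.

**Step 3: $U_v$.** Let $W=DU$ and $h=U+2rW$. Identity (13) reads
$$h_u+(2rq-r_u)W=-r\kappa V'.$$
Set $Z=\frac13Dh=W+\frac23rDW$. Apply $D$ to the last equation, using $D\partial_u=\partial_uD+qD$ and $Dr_u=q$. The result is
$$3\big[Z_u+a(Z-W)\big]=-3qZ-(q+2rDq)W-D(r\kappa V').\tag{17}$$

Let $Y(T)$ be $1$ plus the largest absolute value of a component of $W$ or $Z$ at time $T$. This is a continuous function. By (17) and Step 2, corresponding components $w,z$ of $W,Z$ satisfy
$$|z_u+a(z-w)|\le C_1Y(T)$$
for some constant $C_1>0$. Put
$$\Phi(T)=Y(0)+2C_1\int_0^TY,\qquad\text{so that}\qquad\Phi_u=\Phi_v=C_1Y.$$
The pairs $(\Phi+w,\Phi+z)$ and $(\Phi-w,\Phi-z)$ satisfy the hypotheses of Lemma 3 with $k=\frac23$. Hence $Y\le1+\Phi$, and Gronwall's inequality bounds $Y$. In particular $U_v=r_vW$ is bounded.

**Step 4: $U_u$.** By the preceding steps,
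$$\big|D(r^{1/2}U_u)\big|=\frac{|\mathcal LU-r_uU_v|}{2r^{1/2}r_v}\le C\,D(r^{1/2}).$$
At the start of an outgoing ray we have $|r^{1/2}U_u|\le Cr^{1/2}$, since there either $T=0$ or $r=0$. Integrating along the ray gives $|U_u|\le C$.

**Step 5: $\partial\sigma$.** By reflection, $r_v$, $1/r_v$, $\lambda$, $U$ and $\partial U$ are bounded on all of $\Delta_\tau$. Formula (16) holds there as well, so
$$\partial_u(r_{vv}/r_v)=q_v$$
is bounded on $\Delta_\tau$. Integrating from $T=0$ bounds $r_{vv}$. Reflection then bounds $r_{uu}$, and (5) bounds $r_{uv}$. Finally, $\sigma\ge0$ by (12), and
$$e^{\sigma(T,R)}=\int_0^1r_R(T,sR)\,ds .$$
Differentiating this formula bounds $\partial\sigma$. ∎

## 5. Proof of Theorem 1

By Propositions 2 and 5, $\tau=n$ for every $n$. By uniqueness, these solutions fit together on $\{T\ge0\}$. The data $(\beta_0,U_0,-U_1)$ and time reversal give a solution on $\{T\le0\}$. The two halves join smoothly, since (7) and (8) determine all derivatives at $T=0$.

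We thus have a smooth solution of (5) and (6) on the whole $(T,R)$ plane. By (10), (12) and symmetry, it satisfies
$$|r_T|<r_R,\qquad|r|\ge|R|,\qquad\lambda\ge0.\tag{18}$$

**The coordinates $(t,r)$.** The curves orthogonal to the level sets of $r$ solve
$$\frac{dT}{dR}=-\frac{r_T}{r_R}.$$
The right side is smooth, odd in $R$, and less than $1$ in absolute value. So these curves are even graphs over all of $\mathbb R$, and they foliate the plane. The line $T=0$ is one of them. On the curve through $(T,R)=(\xi,0)$, set
$$t=\int_0^\xi e^{\lambda(s,0)}\,ds .$$
By (18), $\xi\mapsto t$ is a diffeomorphism of $\mathbb R$. Along each curve, $dr/dR=(r_R^2-r_T^2)/r_R>0$, and $r$ takes every real value because $|r|\ge|R|$.

Hence $(T,R)\mapsto(t,r)$ is a diffeomorphism of $\mathbb R^2$, and it turns the reflection into $r\mapsto-r$. The new coordinates are orthogonal, so $g$ has the form (2), with $\alpha,\beta,U$ smooth and even in $r$. On the axis, $\alpha=0$ because $t$ is proper time, and $e^{-2\beta}=e^{-2\lambda}(r_R^2-r_T^2)=1$ by (9).

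A smooth even function of $r$ is a smooth function of $r^2$ [11]. So, with $x=(r\cos\theta,r\sin\theta)$, both $U$ and
$$g=-e^{2\alpha}dt^2+|dx|^2+\frac{e^{2\beta}-1}{r^2}(x\cdot dx)^2$$
are smooth on $M=\mathbb R_t\times\mathbb R^2_x$. They solve (1) off the axis, and hence everywhere.

On $\Sigma=\{t=0\}=\{T=0\}$ we have $r=R$, $\beta=\lambda=\beta_0$, $U=U_0$ and $e^{\beta-\alpha}U_t=U_T=U_1$. So the data are attained.

**Maximality.** On $M$ we take $R\ge0$. Causal curves satisfy $|dR|\le|dT|$. If $T$ is bounded toward one end of such a curve, that end stays in a compact set and is Lipschitz in $T$, so it has an endpoint. Thus $\Sigma$ is a Cauchy surface of $M$.

Let $M'\supset M$ be a globally hyperbolic development of the same data. Let $p\in M'$ lie, say, to the future of $\Sigma$, and join $\Sigma$ to $p$ by a timelike curve. The compact set $J^-(p)\cap\Sigma$ lies in $\{R\le R_0\}$ for some $R_0$. Each point of the curve that lies in $M$ is reached by an ingoing radial light ray that leaves $\Sigma$ at radius $T+R$. That point therefore belongs to the compact set $\{T\ge0,\ T+R\le R_0\}\subset M$. So the curve cannot leave $M$, and $p\in M$. Hence $M'=M$. ∎

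## 6. Proof of Proposition 2

This is the usual Picard iteration. The only point needing attention is that the three equations in (7) live in different dimensions.

For a ball in $\mathbb R^d$, the $H^\nu$ norm of a function means the least $H^\nu(\mathbb R^d)$ norm of an extension. Our balls have radii $\ell\in[n,2n]$, and all constants are uniform in $\ell$. We use three standard facts, for $\nu>0$.

* **Traces.** Restriction to a hyperplane maps $H^{\nu+1/2}(\mathbb R^{d+1})$ boundedly into $H^\nu(\mathbb R^d)$.

* **Moser estimates** [10, Lemmas A.8 and A.9]. For smooth $G$,
$$\|fh\|_{H^\nu}\lesssim\|f\|_\infty\|h\|_{H^\nu}+\|h\|_\infty\|f\|_{H^\nu},\qquad\|G(f)\|_{H^\nu}\le C(\|f\|_\infty)\big(1+\|f\|_{H^\nu}\big).$$
These hold on balls because Stein's extension operator [9, Chapter VI] is bounded on both $L^\infty$ and $H^\nu$.

* **Linear waves.** The flat wave propagator is bounded on $H^{\nu+1}\times H^\nu(\mathbb R^d)$ for bounded times. It preserves smoothness and radial symmetry, and has propagation speed one.

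For an even function $f$ on $[-\ell,\ell]$ and an integer $s\ge1$, let $\|f\|_{d,s}$ be the $H^{s+(d-1)/2}$ norm of $f(|x|)$ on the ball of radius $\ell$ in $\mathbb R^d$. Then
$$\|f\|_{1,s}\lesssim\|f\|_{2,s}\lesssim\|f\|_{3,s}\lesssim\|f\|_{1,s+1}.\tag{19}$$
The first two inequalities are the trace theorem. For the third, extend $f$ to an even function supported in $[-3n,3n]$ with comparable $H^{s+1}$ norm. The identity $R\,\Delta_{\mathbb R^3}f=(Rf)''$ then gives
$$\|f(|x|)\|_{H^{s+1}(\mathbb R^3)}=c\,\|Rf\|_{H^{s+1}(\mathbb R)}\lesssim\|f\|_{H^{s+1}(\mathbb R)}.$$

Write $\Psi=(\Psi_1,\Psi_2,\Psi_3)=(\lambda,U,\sigma)$, and write (7) as $\Box_d\Psi_d=F_d[\Psi]$. At time $T$ take $\ell=2n-T$, and put
$$N_s=\sum_{d=1}^3\big(\|\Psi_d\|_{d,s+1}+\|\partial_T\Psi_d\|_{d,s}\big),\qquad A=\big\|(\lambda,U,\partial U,\partial\sigma)\big\|_{L^\infty(-\ell,\ell)}.$$
By (19) and the one-dimensional Sobolev inequality, $A\lesssim N_1$. For any smooth even $\Psi$, Duhamel's formula and finite propagation speed give
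$$N_s(T)\lesssim N_s(T_0)+\int_{T_0}^T\sum_d\|\Box_d\Psi_d\|_{d,s}\,dT'.\tag{20}$$

We claim that
$$\sum_d\|F_d[\Psi]\|_{d,s}\le C_s(A)\,(1+N_s).\tag{21}$$
Each $F_d$ has two terms.

The first term is a smooth function of $(\lambda,U)$. By (19), its $\|\cdot\|_{d,s}$ norm is controlled by its $\|\cdot\|_{1,s+1}$ norm. The composition estimate and (19) bound the latter by $C_s(A)(1+N_s)$.

The second term is a multiple of $f_T\cdot h_T-\nabla_xf\cdot\nabla_xh$ on $\mathbb R^d$, where $f,h\in\{U,\sigma\}$. By inspection of (7), both $f$ and $h$ are unknowns $\Psi_{d'}$ with $d'\ge d$. The product estimate and (19) therefore bound this term by $C_sAN_s$. This proves (21).

The same estimates applied to differences give
$$\sum_d\|F_d[\Psi]-F_d[\tilde\Psi]\|_{d,1}\le C\big(N_1[\Psi],N_1[\tilde\Psi]\big)\,N_1[\Psi-\tilde\Psi].\tag{22}$$

Now start with smooth even data at a time $T_0<n$. The Picard iterates are smooth and even. By (20)–(22), they are bounded and converge in $N_1$ for $T_0\le T\le\min(T_0+\delta,n)$. Here $\delta>0$ depends only on $n$, $P$ and an upper bound for $N_1(T_0)$.

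In particular $A$ is bounded along the iteration. Since (21) is linear in $N_s$, every $N_s$ is then bounded along the iteration on the same time interval. So the limit is smooth in space, and by the equations it is smooth in time. Uniqueness follows from (20), (22) and Gronwall's inequality. This gives the largest $\tau$ and the unique solution on $\Delta_\tau$.

If $A$ is bounded on $[0,\tau)$, then (20), (21) and Gronwall's inequality bound $N_1$ on $[0,\tau)$. If also $\tau<n$, restarting at a time close to $\tau$ extends the solution beyond $\tau$, a contradiction. ∎

## References

1. S. Agmon, L. Nirenberg and M. H. Protter, *A maximum principle for a class of hyperbolic equations and applications to equations of mixed elliptic-hyperbolic type*, Comm. Pure Appl. Math. 6 (1953), 455–470.
2. L. Andersson, N. Gudapati and J. Szeftel, *Global regularity for the 2+1 dimensional equivariant Einstein-wave map system*, Ann. PDE 3 (2017); arXiv:1501.00616.
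3. B. K. Berger, P. T. Chruściel and V. Moncrief, *On "asymptotically flat" space-times with $G_2$-invariant Cauchy surfaces*, Ann. Physics 237 (1995), 322–354; arXiv:gr-qc/9404005.
4. H. Chen and Y. Zhou, *Global regularity for Einstein-Klein-Gordon system with $U(1)\times\mathbb R$ isometry group, I*, arXiv:1905.08964.
5. H. Chen and Y. Zhou, *Global regularity for Einstein-Klein-Gordon system with $U(1)\times\mathbb R$ isometry group, II*, arXiv:1905.08968.
6. D. Christodoulou, *The problem of a self-gravitating scalar field*, Comm. Math. Phys. 105 (1986), 337–361.
7. D. Christodoulou and A. S. Tahvildar-Zadeh, *On the regularity of spherically symmetric wave maps*, Comm. Pure Appl. Math. 46 (1993), 1041–1091.
8. S. Cicortas, *Weak cosmic censorship for the circularly symmetric Einstein-scalar field system in 2+1 dimensions*, arXiv:2605.19143.
9. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
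10. T. Tao, *Nonlinear Dispersive Equations: Local and Global Analysis*, CBMS 106, American Mathematical Society, 2006.
11. H. Whitney, *Differentiable even functions*, Duke Math. J. 10 (1943), 159–160.
12. Y. Zhou, *1+2 dimensional radially symmetric wave maps revisit*, arXiv:2302.09954.
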